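\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title[Global inversions with measurable coefficients]{Global Inversions in Ultrasound Modulated Optical Tomography with Bounded Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ultrasound modulated optical tomography seeks the diffusion and absorption coefficients of a medium from internal functionals that are quadratic in the light intensity. We show that finitely many functionals determine both coefficients globally, by an explicit procedure, when the coefficients are only bounded and measurable and the diffusion is anisotropic. For every absorbing medium in $\Rm^n$ with the Runge approximation property, $1+n(n+1)/2$ random illuminations and their pairwise sums almost surely suffice. In the plane, four explicit illuminations and their sums serve for all media with absorption bounded below. For scalar coefficients, they give H\"older stability in $L^1$ with no a priori assumption of regularity.
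\end{abstract}

\maketitle

\section{Introduction}

We consider the recovery of the diffusion coefficient $\gamma$ and the absorption coefficient $\sigma$ in the diffusion model
\begin{equation}\label{eq:diff}
-\nabla\cdot\gamma\nabla u_j+\sigma u_j=0\ \mbox{ in }X,\qquad u_j=f_j\ \mbox{ on }\partial X,\qquad 1\le j\le J,
\end{equation}
where $X\subset\Rm^n$, $n\ge2$, is a bounded connected Lipschitz domain and $u_j$ is the light intensity produced by the illumination $f_j\in H^{1/2}(\partial X)$.

Optical boundary measurements do not determine the pair $(\gamma,\sigma)$ \cite{AL}. When $\sigma\equiv0$, they determine a bounded measurable scalar $\gamma$ in the plane \cite{AP}, while a recent preprint gives a counterexample in dimension three \cite{OA}. Ultrasound Modulated Optical Tomography (UMOT) supplements them with internal information. In the model of \cite{BS}, the illuminations $f_j$ and $f_i+f_j$ provide, after polarization, the symmetric matrix $H$ with entries
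\begin{equation}\label{eq:H}
H_{ij}(x)=\gamma\nabla u_i\cdot\nabla u_j+\eta\sigma u_iu_j,\qquad x\in X,
\end{equation}
where $\eta$ describes the acousto-optic coupling and may have either sign.

Bal and Moskow \cite{BM} proved local uniqueness and Lipschitz stability for this problem near generic smooth scalar media, for well-chosen illuminations. Their analysis rests on the ellipticity of the linearized problem; see also \cite{B-sys,KS}. They pointed out that no explicit reconstruction of $(\gamma,\sigma)$ was known, and that their method, like most in the field, needs regular coefficients. When $\sigma\equiv0$, explicit procedures are available in \cite{CFGK,BBMT} and, for tensors, in \cite{MB}. They involve derivatives of $H$. The case of a single functional is studied in \cite{B-cauchy}. Absorption maps of bounded variation are reconstructed in \cite{ANS} for a different acousto-optic model with known diffusion. We refer to \cite{AC} for a general account.

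Tissues are discontinuous and have structure at many scales, so one would like to know whether internal data determine a medium on which no regularity is imposed. This paper gives the following answers.
\begin{itemize}
\item Let $\gamma$ be a bounded measurable tensor, and let $\sigma$ and $\eta$ be bounded and measurable with $\eta\sigma\ne0$ a.e. If the medium has the Runge approximation property, then $J=1+n(n+1)/2$ random illuminations on any open part of $\partial X$ almost surely determine $(\gamma,\sigma,\eta)$ among \emph{all} bounded measurable media. The reconstruction is explicit (Theorem \ref{thm:main} and Corollary \ref{cor:main}) and continuous with respect to the data (Theorem \ref{thm:cont}). Uniqueness also holds for $\sigma\equiv0$ and $n\ge3$ (Theorem \ref{thm:eit}).
\item In the unit disc, the illuminations $1,x_1,x_2,x_1x_2$ determine every medium whose coefficients are bounded above and below. For scalar media known near the boundary,
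\[
\|\gamma-\tilde\gamma\|_{L^1}+\|\sigma-\tilde\sigma\|_{L^1}\le C\|H-\tilde H\|_{L^1}^\theta,
\]
where $C$ and $\theta$ involve no modulus of continuity or other compactness assumption (Theorem \ref{thm:plane}). Homogenization rules out any such estimate for boundary measurements.
\end{itemize}
The Runge property holds for all planar media, for piecewise Lipschitz $\gamma$, and for a residual set of bounded measurable media in every dimension. We do not treat media in which it fails. We use more functionals than \cite{BM}, namely $10$ when $n=2$ and $28$ when $n=3$, and we obtain no rate of stability when $n\ge3$.

The method is geometric. The range of $H(x)$ is the tangent space to the cone spanned by the image of $u=(u_1,\dots,u_J)$. A curved cone is the envelope of its tangent spaces, so these ranges should determine $u$ up to a scalar factor. The difficulty is that $u$ has no second derivatives and $H$ is only integrable. We show that linear combinations of the $u_j$ nonetheless behave like quadratic polynomials at almost every point, and that this is enough curvature.

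Several ingredients come from earlier work. Linear relations among gradients were read from power densities in \cite{MB}, and Hessians of ratios of solutions were used in \cite{BU}. That solutions of rough equations are smoother as functions of one another is the theme of \cite{OZ}. The proof of Lemma \ref{lem:order} follows Simon's three-annulus argument \cite{Si}. Runge approximation and random illuminations are used to enforce non-vanishing constraints in \cite{AC,Alb}, and the link between planar Jacobians and adjoint solutions is from \cite{AN}.

Section \ref{sec:jets} defines admissible illuminations. Sections \ref{sec:inj} and \ref{sec:stab} derive the reconstruction and its continuity for such illuminations, and section \ref{sec:cond} shows that they are generic. The planar case is treated in section \ref{sec:plane}.

\section{Jets and orders of vanishing}\label{sec:jets}

A \emph{medium} is a triple $(\gamma,\sigma,\eta)$ of real bounded measurable functions on $X$, where $\gamma$ is a symmetric, uniformly positive definite matrix and $\sigma\ge0$. Solutions of the equation in \eqref{eq:diff} are locally H\"older continuous, and a nonnegative solution is either positive or identically zero.

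Let $u=(u_1,\dots,u_J)^T$ and let $\mJ u=(u,\partial_1u,\dots,\partial_nu)$ be the $J\times(n+1)$ matrix of first jets. Then \eqref{eq:H} becomes
\begin{equation}\label{eq:gram}
H=(\mJ u)\begin{pmatrix}\eta\sigma&0\\0&\gamma\end{pmatrix}(\mJ u)^T .
\end{equation}
We denote the range of $\mJ u(y)$ by $T(y)\subset\Rm^J$. It contains the range of $H(y)$. The two coincide when $\mJ u(y)$ has rank $n+1$ and $\eta\sigma(y)\neq0$.

The next lemma replaces Taylor expansions. Given a point $x$, let $\|w\|_r$ be the quadratic mean of $w$ over $B_r(x)$, and let $\mP_m$ be the space of homogeneous polynomials $P$ of degree $m$ with $\gamma(x):\nabla^2P=0$. For an open set $B$, let $\mS(B)$ be the space of solutions in $H^1(B)$.

\begin{lemma}\label{lem:order}
Let $x$ be a Lebesgue point of $\gamma$ and $B\subset X$ an open neighborhood of $x$.
\begin{enumerate}
\item[(i)] For $w\in\mS(B)$, the limit $\ord_xw=\lim_{r\to0}\log\|w\|_r/\log r$ exists in $\{0,1,\dots,\infty\}$.
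\item[(ii)] Let $W\subset\mS(B)$ be a subspace of finite dimension $d$ whose nonzero elements all have order $m<\infty$. Then $\|w\|_r\ge c\,r^{m+1/4}\|w\|_{L^2(B)}$ for all $w\in W$ and all small $r$. There are radii $r_k\to0$ and $w_{k,1},\dots,w_{k,d}\in W$ such that the functions $w_{k,i}(x+r_k\,\cdot)$ converge in $H^1_{\rm loc}(\Rm^n)$ to $d$ independent elements of $\mP_m$.
\item[(iii)] The subspace $E_m=\{w\in\mS(B):\ord_xw\ge m\}$ is closed in $\mS(B)$ for the $L^2(B)$ norm. Its codimension is at most $\sum_{l<m}\dim\mP_l$, with equality when $B$ is small enough.
\end{enumerate}
\end{lemma}
The sum in (iii) equals $n+1$ for $m=2$ and $n(n+3)/2$ for $m=3$.
\begin{proof}
The statements are invariant under affine changes of variables, so we assume $x=0$ and $\gamma(0)=I$. As $r\to0$, the rescaled coefficients $\gamma(r\,\cdot)$ and $r^2\sigma(r\,\cdot)$ converge boundedly and in measure to $I$ and $0$. By Caccioppoli's inequality, a sequence of rescaled solutions $P_k$ that is bounded in $L^2$ has a subsequence converging weakly in $H^1_{\rm loc}$ to a harmonic function $P$. Testing with $\chi^2(P_k-P)$, for a cutoff $\chi$, shows that the convergence is strong in $H^1_{\rm loc}$.

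Set $r_k=2^{-k}$ and $d_k(w)=\log_2(\|w\|_{r_k}/\|w\|_{r_{k+1}})$, with $d_k=\infty$ if the denominator vanishes. We claim that for every non-integer real $s$ there is $k_s$ such that, for $k\ge k_s$ and every solution $w$ in $B_{r_k}$,
\begin{equation}\label{eq:three}
d_k(w)\le s\quad\Longrightarrow\quad d_{k+1}(w)\le s .
\end{equation}
Otherwise, rescaling and normalizing counterexamples gives a harmonic $P$ with $\|P\|_1\le2^s$, $\|P\|_{1/2}=1$ and $\|P\|_{1/4}\le2^{-s}$. But $\|P\|_r^2=\sum_la_lr^{2l}$ with $a_l\ge0$, and hence
\begin{equation}\label{eq:convex}
4^{-s}\|P\|_1^2+4^s\|P\|_{1/4}^2-2\|P\|_{1/2}^2=\sum_la_l4^{-l}\big(2^{l-s}-2^{s-l}\big)^2 .
\end{equation}
The left side is nonpositive and the right side is positive. This proves the claim.

By \eqref{eq:three}, $d_k(w)$ has a limit $m\in[-n/2,\infty]$, which is also the limit in (i). If $m$ is finite, then $w(r_k\,\cdot)/\|w\|_{r_k}$ converges along a subsequence to an entire harmonic function $P$ with $\|P\|_{2^j}=2^{jm}$ for all $j\in\mathbb Z$. Identity \eqref{eq:convex} with $s=m$ shows that $m$ is a nonnegative integer and $P\in\mP_m$. This proves (i).

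In (ii), $d_k\to m$ uniformly on $W\setminus\{0\}$. Indeed, let $0<\delta<1$. For $k\ge k_{m-\delta}$, \eqref{eq:three} forces $d_k>m-\delta$. The open sets $\{d_k<m+\delta\}$, $k\ge k_{m+\delta}$, cover the unit sphere of $W$, so finitely many of them do, and \eqref{eq:three} gives $d_k\le m+\delta$ for all large $k$. The lower bound follows. The preceding blow-up now applies to orthonormal bases of $W$ for $\|\cdot\|_{r_k}$ and yields orthonormal elements of $\mP_m$.

By \eqref{eq:three}, $E_m$ is defined by the closed conditions $\|w\|_{r_{k+1}}\le2^{1/2-m}\|w\|_{r_k}$ for all $k$ beyond a fixed index. By (ii), $\dim E_l/E_{l+1}\le\dim\mP_l$. Finally, for harmonic polynomials $P$ of degree less than $m$, consider the solutions in $B_{r_k}$ with boundary values $P(\cdot/r_k)$. After rescaling they converge to $P$ in $H^1(B_1)$, uniformly for $\|P\|_1=1$. For a fixed large $k$, they all satisfy $d_k\le m-1/2$ and thus have order less than $m$. This gives equality in (iii) when $B\subset B_{r_k}$.
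\end{proof}

We call the illuminations $(f_1,\dots,f_J)$ \emph{admissible} for a medium if $f_1\ge0$, $f_1\not\equiv0$, and for almost every $x\in X$,
\begin{align}
&\mJ u(x)\mbox{ has rank }n+1,\label{eq:A1}\\
&\ord_x(c\cdot u)\le2\ \mbox{ for all }c\in\Rm^J\setminus\{0\}.\label{eq:A2}
\end{align}
In particular, $u_1>0$ in $X$. No quantitative lower bound is required in \eqref{eq:A1} or \eqref{eq:A2}.

\section{Reconstruction and injectivity}\label{sec:inj}

For a measurable function $g$ and a point $x$, we write $g\prec r^s$ if $r^{-s}g(x+r\,\cdot)\to0$ in measure on the unit ball as $r\to0$. Exponents add under products, and the values of $g$ on a set of density zero at $x$ play no role. By the inequalities of Caccioppoli and Chebyshev,
\begin{equation}\label{eq:decay}
\ord_xw\ge2\quad\Longrightarrow\quad w\prec r^{15/8},\quad\nabla w\prec r^{7/8}.
\end{equation}
We define the linear space
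\begin{equation}\label{eq:ell}
\ell(x)=\big\{\xi\in\Rm^J:\ \dist(\xi,T(\cdot))\prec r^{3/2}\mbox{ at }x\big\}.
\end{equation}

\begin{proposition}[Envelope]\label{prop:env}
Let $J\ge1+n(n+1)/2$ and let the illuminations be admissible. Then $\ell(x)=\Rm u(x)$ for almost every $x$. Moreover, let $\tilde u$ be a vector of $J$ solutions for any other medium, such that the columns of $\mJ\tilde u(y)$ belong to $T(y)$ for almost every $y$. Then $\tilde u=\rho u$ with $\rho=\tilde u_1/u_1$.
\end{proposition}
\begin{proof}
Almost every $x$ satisfies \eqref{eq:A1} and \eqref{eq:A2}, is a Lebesgue point of $\gamma,\tilde\gamma,\nabla u,\nabla\tilde u$, and is a point at which $u$ and $\tilde u$ are differentiable in quadratic mean. Fix such a point. Applying the same constant invertible matrix to $u$ and $\tilde u$, we may write $u=(u',u'')\in\Rm^{n+1}\times\Rm^{J-n-1}$ with
\[
\mJ u'(x)=I,\qquad\mJ u''(x)=0 .
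\]

\emph{Step 1.} Let $W$ be the span of the components of $u''$. A nontrivial combination $c\cdot u'$ has order $0$ or $1$. By Lemma \ref{lem:order}(iii), these combinations form a complement of $E_2$. Thus each $w\in W$ satisfies $w-c\cdot u'\in E_2$ for some $c$. Since $\|w\|_r=o(r)$, we have $c=0$. Together with \eqref{eq:A2}, this shows that $\dim W=J-n-1$ and that all nonzero elements of $W$ have order exactly two.

On a set of density one at $x$, the matrix $\mJ u'$ is close to $I$ and
\[
T=\{(\xi',\xi''):\ \xi''=\Lambda\xi'\},\qquad\Lambda=(\mJ u'')(\mJ u')^{-1}.
\]
By \eqref{eq:decay}, $\Lambda\prec r^{7/8}$. Therefore $\xi\in\ell(x)$ if and only if $\xi''=0$ and $\Lambda\xi'\prec r^{3/2}$.

\emph{Step 2: $\tilde u(x)\in\ell(x)$.} By assumption, $\mJ\tilde u''=\Lambda\,\mJ\tilde u'\prec r^{7/8}$. Suppose that a component $w$ of $\tilde u''$ has order $m\le1$. Lemma \ref{lem:order}(ii), applied to the second medium, gives numbers $c_k=O(r_k^{-m-1/4})$ such that $c_kw(x+r_k\,\cdot)$ converges in $H^1_{\rm loc}$ to a nonzero homogeneous polynomial of degree $m$. This contradicts $w\prec r^{7/8}$ if $m=0$, and $\nabla w\prec r^{7/8}$ if $m=1$.

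So $\tilde u''(x)=0$ and $\tilde u''\prec r^{15/8}$. Since $\tilde u'(x)-\tilde u'\prec r^{7/8}$, we find
\[
\Lambda\,\tilde u'(x)=\tilde u''+\Lambda\big(\tilde u'(x)-\tilde u'\big)\prec r^{7/4}.
\]
Hence $\tilde u(x)\in\ell(x)$. The choice $\tilde u=u$ gives $u(x)\in\ell(x)$.

\emph{Step 3: $\ell(x)\subset\Rm u(x)$.} Let $\xi\in\ell(x)$. After subtracting a multiple of $u(x)$, we have $\xi'=(0,Z)$ with $Z\in\Rm^n$. Put $(z_0,z)=(\mJ u')^{-1}\xi'$, so that $(z_0,z-Z)\prec r^0$.

Let $P_k=c_k\cdot u''(x+r_k\,\cdot)\to P$ be one of the sequences that Lemma \ref{lem:order}(ii) provides for $W$. Then $|c_k|\le Cr_k^{-9/4}$. Evaluating $\Lambda,z_0,z$ at $x+r_k\,\cdot$, we have
\[
r_kz_0P_k+z\cdot\nabla P_k=r_k\,c_k\cdot\Lambda\xi' .
\]
The right side tends to zero in measure, because $1-\frac94+\frac32>0$. It follows that $Z\cdot\nabla P=0$.

This holds for $J-n-1\ge n(n-1)/2$ independent elements $P$ of $\mP_2$. If $Z\neq0$, however, the elements of $\mP_2$ with $Z\cdot\nabla P=0$ are quadratic forms in $n-1$ variables subject to one nontrivial trace condition. They form a space of dimension $n(n-1)/2-1$. Hence $Z=0$.

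We have shown that $\tilde u(x)\in\ell(x)=\Rm u(x)$ almost everywhere, which proves both assertions.
\end{proof}

Assume now that $\eta\sigma\ne0$ a.e. Then $T$ is the range of $H$, so \eqref{eq:ell} is computed from the data. The vector
\begin{equation}\label{eq:v}
v(x)=u(x)/u_1(x)
\end{equation}
is the element of $\ell(x)$ with first entry $1$. The matrix $\mJ v$ has rank $n+1$ almost everywhere. Let $(\mJ v)^+$ be its Moore--Penrose left inverse. Substituting $u=u_1v$ in \eqref{eq:gram} gives
\begin{equation}\label{eq:rec}
(\mJ v)^+H\,(\mJ v)^{+T}=u_1^2\begin{pmatrix}\eta\sigma+\gamma b\cdot b&(\gamma b)^T\\ \gamma b&\gamma\end{pmatrix},\qquad b=\nabla\log u_1 .
\end{equation}
The two lower blocks determine $b$. Integration gives $u_1$ up to a constant factor, which is fixed by $f_1$. We then read $\gamma$ and $\eta\sigma$ from \eqref{eq:rec}. If $\eta$ is unknown, $\sigma$ is obtained from $\sigma u_1=\nabla\cdot\gamma\nabla u_1$. This leads to our main result.

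\begin{theorem}[Global uniqueness]\label{thm:main}
Let $(\gamma,\sigma,\eta)$ be a medium with $\eta\sigma\ne0$ a.e., and take $J\ge1+n(n+1)/2$ illuminations that are admissible for it. Then the medium is reconstructed from $H$ by \eqref{eq:ell}--\eqref{eq:rec}. Every medium $(\tilde\gamma,\tilde\sigma,\tilde\eta)$ that produces the same matrix $H$ with these illuminations equals $(\gamma,\sigma,\eta)$ almost everywhere.
\end{theorem}
\begin{proof}
The range of $\mJ\tilde u$ has dimension at most $n+1$ and contains the range $T$ of $H$, so it equals $T$. Since $\tilde u_1>0$, Proposition \ref{prop:env} gives $\tilde u/\tilde u_1=v$. The left side of \eqref{eq:rec} is then the same for both media, and so is every quantity derived from it.
\end{proof}

Without absorption, the range of $H$ carries no information on the values of $u$. Lemma \ref{lem:order} still yields uniqueness, by a different argument.

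\begin{theorem}[No absorption]\label{thm:eit}
Let $n\ge3$, let $\Rm^n\setminus\overline X$ be connected, and let $\sigma=\tilde\sigma=0$. Take $J=n(n+3)/2$ illuminations that are admissible for $\gamma$. If $\tilde H=H$, then $\tilde\gamma=\gamma$ almost everywhere.
\end{theorem}
\begin{proof}
At almost every point, $|\nabla(c\cdot\tilde u)|\le C|\nabla(c\cdot u)|$ for all $c$. Hence $\nabla\tilde u_j=M\nabla u_j$ for a bounded measurable matrix $M$ independent of $j$.

Let $x$ be as in the proof of Proposition \ref{prop:env} and also a Lebesgue point of $M$. We may assume $\gamma(x)=I$. The space $W$ of Step 1 now has the dimension of $\mP_2$. By Lemma \ref{lem:order}(ii), $M(x)\nabla P$ is a limit of gradients for every $P\in\mP_2$. Thus $M(x)S$ is symmetric for every traceless symmetric matrix $S$. As $n\ge3$, diagonal matrices $S$ show that $M(x)$ is diagonal, and the remaining ones show that it is scalar.

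Fix $j$ and let $g=\min(|\tilde u_j-u_j|,1)\in H_0^1(X)$. Then $\nabla g$ is a bounded scalar multiple of $\nabla u_j$. Extend $g$ by zero and $u_j$ to an element of $H^1(\Rm^n)$. In the sense of distributions, $d(g\,du_j)=dg\wedge du_j=0$, so $g\nabla u_j=\nabla G$ in $\Rm^n$. The function $G$ is constant outside $\overline X$, and we may take $G\in H_0^1(X)$. Testing \eqref{eq:diff} with $G$ gives
\[
\int_Xg\,\gamma\nabla u_j\cdot\nabla u_j=0 .
\]
It follows that $g\nabla g=0$, so $g=0$. Thus $\tilde u=u$, and \eqref{eq:gram} and \eqref{eq:A1} give $\tilde\gamma=\gamma$.
\end{proof}

\section{Continuity of the nonlinear reconstruction}\label{sec:stab}

The constraint on $\tilde u$ in Proposition \ref{prop:env} is linear, so it survives weak limits. This gives continuity of the inverse map without any compactness of the coefficients in a strong topology.

We use two classical facts. First, a uniformly elliptic sequence $\gamma_k$ has a subsequence that G-converges to a uniformly elliptic $\gamma_*$. Solutions, fluxes and, in the sense of distributions, energy densities then converge weakly to those of $\gamma_*$ \cite{MT}. Second, gradients of solutions are locally bounded in $L^p$ for some $p>2$ that depends only on $n$ and the ellipticity \cite{Me}.

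\begin{theorem}\label{thm:cont}
Under the hypotheses of Theorem \ref{thm:main}, let $(\gamma_k,\sigma_k,\eta)$ be media with $K^{-1}\le\gamma_k\le K$ and $0\le\sigma_k\le K$ whose data $H^k$ converge to $H$ in measure. Then $\sigma_k\to\sigma$ in $L^1(X)$ and $\gamma_k$ G-converges to $\gamma$. If moreover $n=3$ and $\gamma_k,\gamma$ are scalars with $\frac12\le\gamma_k/\gamma\le2$, then $\gamma_k\to\gamma$ in $L^1(X)$.
\end{theorem}
\begin{proof}
It suffices to argue along subsequences. We assume that $H^k\to H$ a.e., that $\gamma_k$ G-converges to $\gamma_*$, and that $\sigma_k\rightharpoonup\sigma_*$. The solutions $u^k$ converge weakly in $H^1(X)$ and locally uniformly to the solutions $u^*$ of the limiting medium.

For almost every $y$ and large $k$, the matrix $H^k(y)$ has rank $n+1$. Its range is that of $\mJ u^k(y)$ and converges to $T(y)$. Since $\mJ u^k$ is bounded in $L^2$, its component orthogonal to $T$ tends to zero in $L^1$. So the columns of $\mJ u^*$ lie in $T$, and Proposition \ref{prop:env} gives $u^*=\rho u$.

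Write
\[
(\mJ u)^+\mJ u^k=\begin{pmatrix}\rho_k&m_k^T\\z_k&M_k\end{pmatrix},
\]
so that $\rho_k\to\rho$ and $z_k\to0$ a.e. Multiplying $H^k\to H$ by $(\mJ u)^+$ and its transpose, we obtain almost everywhere
\[
M_k\gamma_kM_k^T\to\gamma,\qquad M_k\gamma_km_k\to0,\qquad\eta\sigma_k\rho^2+\gamma_km_k\cdot m_k\to\eta\sigma .
\]
The first two relations imply $m_k\to0$ a.e.

Up to a null set, $X$ is exhausted by compact sets $E$ on which $(\mJ u)^+$ is bounded. On each of them, $m_k\rightharpoonup\nabla\rho$ in $L^2$. Thus $\rho$ is constant, and $\rho=1$ by the boundary condition. We conclude that $\sigma_k\to\sigma$ a.e. and then that $\gamma_k\nabla u_i^k\cdot\nabla u_j^k\to\gamma\nabla u_i\cdot\nabla u_j$ a.e. These densities are locally equi-integrable and converge weakly to $\gamma_*\nabla u_i\cdot\nabla u_j$. By \eqref{eq:A1}, $\gamma_*=\gamma$.

In the scalar case, put $t_k=(\gamma/\gamma_k)^{1/2}\in[2^{-1/2},2^{1/2}]$. There are orthogonal matrices $O_k$ with $M_k-t_kO_k\to0$ a.e. Gradients, fluxes and $2\times2$ minors of gradients converge weakly. Hence $M_k$, $t_k^{-2}M_k$ and the cofactor matrix of $M_k$ converge weakly to $I$ in $L^1(E)$. With $\tau_k={\rm Tr}\,O_k$ and $e_k=\det O_k$, this gives
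\[
\int_EF(t_k,\tau_k,e_k)\to0,\qquad F(t,\tau,e)=et^2\tau-\frac83t\tau-\frac{2\tau}{3t}+7 .
\]
The function $F$ is affine in $\tau$, which lies in $[-1,3]$ when $e=1$ and in $[-3,1]$ when $e=-1$. We have $F(t,3,1)=(t-1)^2(3-2/t)$, and $F>1/4$ at the other three endpoints. Therefore $F\ge c(t-1)^2$, and $t_k\to1$ in measure.
\end{proof}

\section{Conditions for admissibility}\label{sec:cond}

Let $\Gamma\subset\partial X$ be open and nonempty, and let $H_\Gamma$ be the closure in $H^{1/2}(\partial X)$ of the Lipschitz functions with compact support in $\Gamma$. We write $u_f$ for the solution with boundary value $f$. A medium has the \emph{Runge property} if, for every ball $B\Subset X$ with rational center and radius, the set $\{u_f|_B:f\in H_\Gamma\}$ is dense in $\mS(B)$ for the $L^2(B)$ norm.

We choose illuminations as follows. Fix nonnegative functions $e_k$ with dense span in $H_\Gamma$ and $\sum_k\|e_k\|_{H^{1/2}}<\infty$, and set
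\begin{equation}\label{eq:random}
f_j=\sum_k\xi_{jk}e_k,\qquad\xi_{jk}\mbox{ independent and uniform on }[0,1].
\end{equation}
These illuminations are nonnegative, and their law does not depend on the medium.

\begin{theorem}\label{thm:generic}
Let the medium have the Runge property and let $n+1\le J\le n(n+3)/2$. Then the illuminations \eqref{eq:random} are almost surely admissible.
\end{theorem}
\begin{proof}
We first show that the jets $\mJ u_{e_k}(x)$ span $\Rm^{n+1}$ for almost every $x$. Let $\beta(x)$ be a column of the projector onto the orthogonal complement of their span. By the Runge property and Caccioppoli's inequality, $\beta\cdot\mJ w=0$ a.e. in $B$ for every rational ball $B\Subset X$ and every $w\in\mS(B)$.

Let $\varphi$ be an affine function. By Vitali's theorem, $X$ is covered up to a null set by disjoint rational balls $B_i\Subset X$ of radii at most $\delta$. Let $w_i\in\mS(B_i)$ have boundary value $\varphi$, and set $\psi_\delta=\varphi-w_i$ in $B_i$. The energy estimate and Poincar\'e's inequality give
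\[
\|\nabla\psi_\delta\|_{L^2(B_i)}\le C|B_i|^{1/2},\qquad\|\psi_\delta\|_{L^2(B_i)}\le C\delta|B_i|^{1/2}.
\]
Hence $\psi_\delta\rightharpoonup0$ in $H_0^1(X)$. Since $\beta\cdot\mJ\varphi=\beta\cdot\mJ\psi_\delta$ a.e., we get $\beta\cdot\mJ\varphi=0$. Taking $\varphi=1,x_1,\dots,x_n$ gives $\beta=0$.

For almost every $x$, the series $\sum_k\mJ u_{e_k}(x)$ converges absolutely. The independent random vectors $\sum_k\xi_{jk}\mJ u_{e_k}(x)$ then lie in any given hyperplane with probability zero, so the first $n+1$ of them are almost surely independent. By Fubini's theorem, \eqref{eq:A1} almost surely holds almost everywhere.

Now let $x$ be a Lebesgue point of $\gamma$. Apply Lemma \ref{lem:order}(iii) and the Runge property in a small rational ball containing $x$. They show that $\{f\in H_\Gamma:\ord_xu_f\ge3\}$ is a closed subspace of codimension $n(n+3)/2\ge J$. Each $f_j$ lies in any given closed hyperplane with probability zero. Thus $f_1,\dots,f_J$ are almost surely independent modulo this subspace, which is \eqref{eq:A2} at $x$.

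Finally, \eqref{eq:A2} fails at $x$ exactly when there is an integer $q$ such that
\[
\min_{|c|=1}\ \max_{q\le k\le p}\ 2^{5k/2}\|c\cdot u\|_{2^{-k}}\le1\qquad\mbox{for all }p\ge q.
\]
This is a Borel condition on $(x,\xi)$, and Fubini's theorem applies again.
\end{proof}

\begin{corollary}\label{cor:main}
Let $(\gamma,\sigma,\eta)$ have the Runge property, with $\eta\sigma\ne0$ a.e. For almost every choice of $1+n(n+1)/2$ illuminations \eqref{eq:random}, no other bounded measurable medium produces the same functionals \eqref{eq:H}.
\end{corollary}

The Runge property follows from unique continuation by a classical duality argument \cite{Lax}. Suppose that the coefficients extend to a neighborhood of $\overline X$ in such a way that a solution on a connected open set cannot vanish on a nonempty open subset unless it is zero. Let $F\in L^2(B)$ be orthogonal to all $u_f$, and let $w\in H_0^1(X)$ be the solution with source $F1_B$. Then $w$ has zero Cauchy data on $\Gamma$ and therefore vanishes outside $B$. So $w\in H_0^1(B)$, and $F$ is orthogonal to $\mS(B)$.

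Locally, division by a positive solution $u_0$ replaces $(\gamma,\sigma)$ by $(\gamma u_0^2,0)$. The argument therefore covers the following cases, with any bounded measurable $\sigma\ge0$:
\begin{itemize}
\item every $\gamma$ when $n=2$ \cite{AIM};
\item Lipschitz tensors \cite{GL} and, by crossing one interface at a time, tensors that are Lipschitz on each piece of a finite partition with piecewise smooth interfaces;
\item scalar coefficients in $C^{0,1/2}(\overline X)$, by \cite[Theorem 1.2]{Liu}.
\end{itemize}

The property is also typical among measurable media. Let $\mM_K$ be the set of pairs with $K^{-1}\le\gamma\le K$ and $K^{-1}\le\sigma\le K$, which is complete for the $L^1$ distance. Solutions depend continuously in $H^1$ on the element of $\mM_K$. Fix a rational ball $B$, an element $g$ of a countable dense subset of $H^{1/2}(\partial B)$, and an integer $k$. The condition that some $u_f$ be at $L^2(B)$ distance less than $1/k$ from the solution in $B$ with boundary value $g$ is open. It is dense because it holds for smooth media. Hence the Runge property holds on a dense $G_\delta$ subset of $\mM_K$, and likewise within the scalar media.

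\section{Two-dimensional media}\label{sec:plane}

Let $X$ be the unit disc, let $\eta\ne0$ be a known constant, and take
\[
(f_0,f_1,f_2,f_3)=(1,\ x_1,\ x_2,\ x_1x_2).
\]
Any smooth simply connected domain reduces to this case by a conformal map. We compare two media in $\mM_K$ with $\|H-\tilde H\|_{L^1(X)}\le\eps$. The positive constants $C,c,\delta,\theta$ may change from line to line. They depend only on $K$, $\eta$ and the radii $R<1$ of the discs $B_R=B_R(0)$ under consideration. We may assume that $\eps>0$ is small.

Boundary H\"older continuity and Harnack's inequality give $c\le u_0\le1$. We set
\[
a=\gamma u_0^2,\qquad v_j=u_j/u_0,\qquad V=(v_1,v_2),\qquad D=\det\nabla V .
\]
Then $\nabla\cdot a\nabla v_j=0$ in $X$ and $v_j=f_j$ on $\partial X$.

We call a function $g$ \emph{tame} on $B_R$ if $|\{|g|>t\}|\le Ct^{-\delta}$ for all $t>0$, and \emph{small} if $|\{|g|>C\eps^\theta\}|\le C\eps^\theta$. Sums and products of tame functions are tame, and the product of a tame function and a small one is small. A small function is $O(\eps^\theta)$ in $L^1$ if it is uniformly bounded in $L^2$, and $O(\eps^\theta)$ in $L^\infty$ if it is uniformly H\"older continuous.

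We need three known results, for smooth coefficients. Their constants depend only on the ellipticity.
\begin{enumerate}
\item[(F1)] If the boundary value of a solution of $\nabla\cdot a\nabla v=0$ has $N<\infty$ local maxima, then $v$ has at most $N-1$ critical points in $X$, counted with multiplicity. A simple critical point is nondegenerate \cite{Al}.
\item[(F2)] Define $v^*$ by $\nabla v^*=(a\nabla v)^\perp$ and $v^*(0)=0$. Then $v+iv^*=h\circ\zeta$, where $h$ is holomorphic and $\zeta$ is a quasiconformal self-map of $X$ fixing $0$, with controlled distortion. The maps $\zeta^{\pm1}$ are uniformly H\"older continuous on $\overline X$. The zeros of $h'$ correspond, with multiplicity, to the critical points of $v$. Jacobians of bounded quasiconformal maps are locally bounded in $L^{1+\delta}$ \cite{AIM,AN}.
\item[(F3)] Let $b$ be bounded above and below by positive constants. Positive solutions $m,m'$ of $\partial_s^2m+\partial_t^2(bm)=0$ in a disc $4B$ satisfy
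\[
\int_{2B}m\le C\int_Bm,\qquad\langle m^{-\delta}\rangle_B\le C\langle m\rangle_B^{-\delta},\qquad\sup_B\frac{m'}m\le C\inf_B\frac{m'}m,
\]
where $\langle\cdot\rangle_B$ is the mean over $B$. The first two bounds express the doubling and $A_\infty$ properties of adjoint solutions \cite{FS}. The third is the Harnack inequality for normalized adjoint solutions \cite{Ba,FGMS}.
\end{enumerate}
Suppose that the boundary value in (F2) ranges over a compact set of nonconstant trigonometric polynomials of degree at most two. Then the boundary values of ${\rm Re}\,h$ are bounded and equicontinuous, with oscillation bounded below. Consequently, $h$ belongs to a fixed compact family of nonconstant holomorphic functions, for locally uniform convergence.

\begin{proposition}\label{prop:plane}
For media in $\mM_K$, we have $D>0$ a.e., $1/D$ is tame on $B_R$, and
\[
\|V-\tilde V\|_{L^\infty(B_R)}\le C\eps^\theta .
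\]
\end{proposition}
\begin{proof}
Under mollification of the coefficients, solutions converge in $H^1$ and uniformly, and the data converge in $L^1$. We may thus assume that both media are smooth. We may also take $R$ close to $1$.

\emph{Step 1: the Jacobian.} By (F1), no nontrivial combination of $v_1$ and $v_2$ has a critical point. As $\int_XD=\pi$, we have $D>0$.

By the maximum principle, each level set $\{v_1=s\}$, $|s|<1$, is a single arc joining the two boundary points with $x_1=s$. The function $v_1^*$ is strictly monotone along it. So $(s,t)=\Phi=(v_1,v_1^*)$ is injective and quasiconformal. By (F2) and compactness, $\Phi$ is uniformly H\"older continuous on $B_R$, and $\Phi(B_R)$ lies at distance at least $c$ from $\partial\Phi(X)$.

In the coordinates $(s,t)$, the equation becomes $\partial_s^2v+\partial_t(b\,\partial_tv)=0$ with $b=\det a$. Hence $\partial_tv$ solves the equation in (F3), and
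\[
m=\partial_tv_2=(D/\det\nabla\Phi)\circ\Phi^{-1}>0 .
\]
For $R$ close to $1$, $V$ is uniformly close to the identity on $\partial B_R$, so $V(B_R)\supset B_{1/2}$. Thus $\int_{\Phi(B_R)}m=\int_{B_R}D\ge\pi/4$. Applying (F3) along chains of discs of fixed radius, we obtain $\int_{\Phi(B_R)}m^{-\delta}\le C$. The Jacobian of $\Phi^{-1}$ is bounded in $L^{1+\delta}(\Phi(B_R))$. It follows that $1/(m\circ\Phi)$ and $1/\det\nabla\Phi$ are tame, and so is $1/D$.

\emph{Step 2: the tangent planes.} Define $\lambda:X\to\Rm^2$ and $p:X\to\Rm$ by
\[
\nabla v_3=\lambda_1\nabla v_1+\lambda_2\nabla v_2,\qquad p=v_3-\lambda\cdot V .
\]
Then $\lambda(y)=\mu$ exactly when $y$ is a critical point of $w_\mu=v_3-\mu\cdot V$. The boundary value of $w_\mu$ has at most two local maxima, and only one when $|\mu|$ is large. By (F1), $|\lambda|\le C$, and $w_\mu$ has at most one critical point, which is simple.

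In the coordinates $(s,t)$, we have $\lambda_2=\partial_tv_3/m$. The Harnack inequality in (F3), applied to $\lambda_2-\inf_{4B}\lambda_2$ and $\sup_{4B}\lambda_2-\lambda_2$, gives geometric decay of the oscillation. So $\lambda_2$ is uniformly H\"older continuous on compact subsets of $X$. Exchanging $v_1$ and $v_2$ gives the same for $\lambda_1$, and hence for $p$.

The vector $k=(p,\lambda_1,\lambda_2,-1)$ is orthogonal to the columns of $\mJ u$, so $Hk=0$. Likewise $\tilde H\tilde k=0$, and therefore
\[
H(k-\tilde k)=(\tilde H-H)\tilde k .
\]
The last entry of $k-\tilde k$ vanishes. The upper left $3\times3$ block of $H$ has determinant $\eta\sigma u_0^6D^2\det\gamma$, so its inverse is tame. Thus $k-\tilde k$ is small. By H\"older continuity, for $R'=(1+R)/2$,
\begin{equation}\label{eq:k}
\|k-\tilde k\|_{L^\infty(B_{R'})}\le\eps_1:=C\eps^\theta .
\end{equation}

\emph{Step 3: inversion of $\lambda$.} Let $x\in B_R$ and $0<\tau=|\mu-\lambda(x)|\le c$. We claim that $w_\mu$ has a critical point $Y(\mu)$ and that
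\begin{equation}\label{eq:Y}
|Y(\mu)-x|\le C\tau^\delta .
\end{equation}
Let $h\circ\zeta$ be the factorization (F2) for $w_{\lambda(x)}$, and let $z_0=\zeta(x)$. Then $z_0$ is the only zero of $h'$, and it is simple. Compactness and Hurwitz's theorem give $|h''(z_0)|\ge c$. Hence, for $|z-z_0|\le c$,
\[
g(z):=(w_\mu+iw_\mu^*)(\zeta^{-1}(z))-h(z_0)=(z-z_0)^2h_1(z)+O(\tau),\qquad c\le|h_1|\le C,
\]
with $h_1$ holomorphic.

Choose discs $B'\subset B''$ centered at $z_0$, with radii $C'\sqrt\tau$ and $C''\sqrt\tau$, such that $g(\partial B')$ winds twice around $0$ and
\[
\max_{\overline{B'}}|g|<\nu:=\min_{\partial B''}|g| .
\]
The component of $\{|g|<\nu\}$ that contains $\overline{B'}$ lies in $B''$ and is mapped properly into the disc of radius $\nu$. If $w_\mu$ had no critical point in $\zeta^{-1}(B'')$, this map would be a local homeomorphism. It would then be a covering of a disc, hence injective, in contradiction with the winding number. This proves \eqref{eq:Y}.

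\emph{Step 4: the envelope.} The critical point $Y(\mu)$ is unique and nondegenerate, so it depends smoothly on $\mu$. Its critical value satisfies
\[
w_\mu(Y(\mu))=p(Y(\mu)),\qquad\nabla_\mu\big[w_\mu(Y(\mu))\big]=-V(Y(\mu)).
\]
By \eqref{eq:Y} and the H\"older continuity of $V$, whenever $x\in B_R$ and $|\lambda(y)-\lambda(x)|\le c$,
\begin{equation}\label{eq:taylor}
\big|p(y)-p(x)+(\lambda(y)-\lambda(x))\cdot V(x)\big|\le C|\lambda(y)-\lambda(x)|^{1+\delta}.
\end{equation}
The same inequality holds for the second medium.

For a unit vector $e$, take $y=Y(\lambda(x)+\sqrt{\eps_1}\,e)$, which lies in $B_{R'}$. Subtracting the two versions of \eqref{eq:taylor} and using \eqref{eq:k}, we obtain
\[
\sqrt{\eps_1}\,\big|e\cdot(V(x)-\tilde V(x))\big|\le C\big(\eps_1+\eps_1^{(1+\delta)/2}\big).
\]
This completes the proof.
\end{proof}

\begin{theorem}[Stability without regularity]\label{thm:plane}
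Let $X$ be the unit disc and let the illuminations be $1,x_1,x_2,x_1x_2$. Two media in $\mM_K$, possibly anisotropic, with the same matrix $H$ are equal. If two scalar media in $\mM_K$ coincide outside $B_R$, $R<1$, then
\begin{equation}\label{eq:holder}
\|\gamma-\tilde\gamma\|_{L^1(X)}+\|\sigma-\tilde\sigma\|_{L^1(X)}\le C\|H-\tilde H\|_{L^1(X)}^\theta,
\end{equation}
where $C$ and $\theta>0$ depend only on $K$, $\eta$ and $R$.
\end{theorem}
\begin{proof}
If $H=\tilde H$, Proposition \ref{prop:plane} gives $V=\tilde V$ and $D>0$ a.e. Formula \eqref{eq:rec}, applied to the three solutions $u_0,u_1,u_2$ with $u_0$ as the denominator, shows that the media agree.

For \eqref{eq:holder}, fix $R<R_1<R_2<1$. For $i,j\in\{1,2\}$, we have
\begin{align*}
Q_{ij}&:=a\nabla v_i\cdot\nabla v_j=H_{ij}-v_iH_{0j}-v_jH_{0i}+v_iv_jH_{00},\\
q_i&:=a\nabla v_i\cdot\nabla\log u_0=H_{0i}-v_iH_{00}.
\end{align*}
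By Proposition \ref{prop:plane}, $Q-\tilde Q$ and $q-\tilde q$ are $O(\eps^\theta)$ in $L^1(B_{R_2})$. The matrix square root is H\"older continuous of order $1/2$, so $Q^{1/2}-\tilde Q^{1/2}$ is $O(\eps^\theta)$ in $L^2(B_{R_2})$.

Since $a$ is scalar and $D>0$, we have $\nabla V=Q^{1/2}\Theta$, where $\Theta$ is $a^{-1/2}$ times a rotation. Thus
\begin{equation}\label{eq:DV}
\nabla(V-\tilde V)=Q^{1/2}(\Theta-\tilde\Theta)+(Q^{1/2}-\tilde Q^{1/2})\tilde\Theta .
\end{equation}
The matrix $\Theta-\tilde\Theta$ is again a multiple of a rotation, so its determinant is $\frac12|\Theta-\tilde\Theta|^2$ in the Frobenius norm. Also, $\det Q^{1/2}=aD$.

Let $\chi\ge0$ be a cutoff supported in $B_{R_2}$ and equal to $1$ on $B_{R_1}$. An integration by parts gives
\[
\Big|\int\chi\det\nabla(V-\tilde V)\Big|\le C\|V-\tilde V\|_{L^\infty(B_{R_2})}\|\nabla(V-\tilde V)\|_{L^2}\le C\eps^\theta .
\]
With \eqref{eq:DV}, this yields $\int_{B_{R_1}}D\,|\Theta-\tilde\Theta|^2\le C\eps^\theta$. As $1/D$ is tame, $\Theta-\tilde\Theta$ is small on $B_{R_1}$. So are $a-\tilde a$ and $\nabla V-\nabla\tilde V$.

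Next, $\nabla\log u_0=(a\nabla V)^{-1}q$, where both factors are tame. Hence $\nabla\log(u_0/\tilde u_0)$ is small. It is bounded in $L^2$, so Poincar\'e's inequality shows that $\log(u_0/\tilde u_0)$ is within $C\eps^\theta$ of a constant in $L^1(B_{R_1})$. On the annulus $B_{R_1}\setminus B_R$ we have $(u_0/\tilde u_0)^2=a/\tilde a$, so this constant is $O(\eps^\theta)$. Thus $u_0-\tilde u_0$ is small. The identities
\[
\gamma=\frac a{u_0^2},\qquad\eta\sigma=\frac{H_{00}-a|\nabla\log u_0|^2}{u_0^2}
\]
now show that $\gamma-\tilde\gamma$ and $\sigma-\tilde\sigma$ are small on $B_{R_1}$. They are bounded and vanish outside $B_R$, and \eqref{eq:holder} follows.
\end{proof}

\end{document}
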